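\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{theorem}

{\theorembodyfont{\rm}
  \newtheorem{defi}{Definition}[section]
  \newtheorem{rem}[defi]{Remark}
  \newtheorem{exas}[defi]{Examples}}
\newtheorem{lem}[defi]{Lemma}
\newtheorem{thm}[defi]{Theorem}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\Fbar}{{\overline{\FF}_p}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\fc}{{\mathfrak c}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fn}{{\mathfrak n}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\GL}{{\mathrm{GL}}}
\newcommand{\SL}{{\mathrm{SL}}}
\newcommand{\GE}{{\mathrm{GE}}}
\newcommand{\E}{{\mathrm{E}}}
\newcommand{\Pic}{{\mathrm{Pic}}}
\newcommand{\Spec}{{\mathrm{Spec}}\,}
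\newcommand{\dist}{{\mathrm{dist}}}
\newcommand{\diag}{{\mathrm{diag}}}
\newcommand{\dis}{\mathrel{\scriptstyle\triangle}}
\newcommand{\SMat}[1]{\left(\begin{smallmatrix}#1\end{smallmatrix}\right)}
\let\phi=\varphi
\newenvironment{proof}
  {\begin{trivlist}\item{\sl Proof:}}{\/ $\square$\end{trivlist}}

\begin{document}
\title{Connectedness and Diameter of the\\
Projective Line over an Affine Algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Let $R$ be an affine domain over an algebraically closed field
$k$. If $k\ne\Fbar$, then the projective line over $R$ is connected, i.e.,
$\SL_2(R)=\E_2(R)$, exactly for $R=k$ and $R\cong k[t,1/h]$. If $k=\Fbar$,
then there are also two-dimensional rings with this property. Moreover, we
determine all domains, finitely generated over $\ZZ$ or over any field, for
which $\E_2(R)$ is boundedly generated by elementary matrices.
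\end{abstract}
\parskip1mm
\parindent0cm

\section{Introduction}

Two points $R(a,b)$ and $R(c,d)$ of the projective line $\PP(R)$ over a
commutative ring $R$ are {\em distant\/} when $ad-bc$ is a unit. Blunck and
Havlicek \cite{BH} proved that the graph defined by this relation is
connected precisely for the {\em $\GE_2$-rings\/} of Cohn \cite{Cohn}, and
that all its components have the same diameter, say $\delta(R)$. Two
questions remain: which rings have a connected projective line, and for
which rings is $\delta(R)$ finite?

For coordinate rings of varieties the first question has been studied
mainly for polynomial and Laurent polynomial rings \cite{Cohn,BM,Chu} and
for special curves \cite{CZZ}. Recently Ionin and Semidetnov \cite{IS}
showed that $k[s^{\pm1},t^{\pm1}]$ is not a $\GE_2$-ring if $k$ has a
discrete valuation, and Abramenko \cite{Ab26} extended this to all fields
$k$ that are not algebraic over a finite field. Both papers rest on an
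obstruction from \cite{Ab08}.

Our first aim is to pass from these examples to all varieties. Over a field
that is not algebraic over a finite field, a connected projective line
forces every geometric component of the variety to be a point or an open
subset of the affine line (Theorem \ref{th:generic}). For domains over an
algebraically closed field this condition is also sufficient. In particular,
a complex affine domain is a $\GE_2$-ring only if it is Euclidean.

The restriction on the field cannot be dropped, and the reason is not only
the arithmetic of curves. We prove that
\[
  \Fbar[s,s^{-1},t,t^{-1},(t-1)^{-1}]
\]
is a $\GE_2$-ring (Theorem \ref{th:surface}), and we decide the question for
every product of two curves over $\Fbar$ other than the torus. To our
knowledge no affine $\GE_2$-domain of dimension two over an infinite field
was known before. The closest result is the $\GE_2$-property of
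$\ZZ[t,t^{-1}]$, announced in \cite{Ab26} as joint work of Abramenko and
Bux.

Finally, we answer the second question for all domains that are finitely
generated over $\ZZ$ or over a field. Apart from fields, the diameter is
finite only for the one-dimensional rings of arithmetic type with a unit of
infinite order (Theorem \ref{th:diameter}). So the known bounded generation
theorems for $\SL_2$ over number rings \cite{Morris,MRS} and function rings
\cite{Queen} have a converse. For an affine domain over an algebraically
closed field the diameter is always $1$, $3$, or $\infty$.

\section{Preliminaries}

All rings are commutative with $1\neq0$. An {\em affine\/} algebra is a
finitely generated algebra over a field. A field is {\em locally finite\/}
if it is algebraic over a finite field.

We use the notation of \cite{BH}. Vectors are rows, the points of $\PP(R)$
are the submodules $Re$ with $e$ a member of a basis of $R^2$, and $\dis$
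stands for ``distant''. The point $R(1,0)$ is denoted by $\infty$ and its
connected component by $C_\infty$. The elementary matrices
$B_{12}(r)=\SMat{1&r\\0&1}$ and $B_{21}(r)=\SMat{1&0\\r&1}$ generate
$\E_2(R)$. This group contains the triangular matrices of determinant $1$
and is normalized by all invertible triangular matrices. The group
$\GL_2(R)$ is transitive on $\PP(R)$ and preserves $\dis$. A ring
homomorphism takes distant points to distant points.

By \cite[Theorem 3.2]{BH}, $\PP(R)$ is connected if, and only if,
$\SL_2(R)=\E_2(R)$. The proof given there shows that a point at distance $n$
from $\infty$ is spanned by the first row of a product of $n$ matrices
$\SMat{r&1\\-1&0}$. Each of these matrices, and each triangular matrix of
determinant $1$, is a product of at most five elementary matrices.
Conversely, an elementary matrix moves $\infty$ by a distance $\le2$. Hence
$\delta(R)<\infty$ exactly if $\E_2(R)$ has {\em finite width}, i.e., if
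there is a bound for the number of elementary factors needed for its
elements.

For $a,b,\rho\in R$ we have Cohn's unipotent matrix
\begin{equation}\label{cohn}
  \begin{pmatrix}1+\rho ab&\rho b^2\\-\rho a^2&1-\rho ab\end{pmatrix}
  \in\SL_2(R).
\end{equation}
In a domain, and for $\rho b\ne0$, the quotient of the entries in its first
row is $a/b+1/(\rho b^2)$.

Besides standard algebraic geometry, class field theory, and Chebotarev's
density theorem, we need two results on elementary matrices.
\begin{itemize}
\item[(V)] {\em Let $A$ be the ring of $T$-integers of a global function
field, $|T|\ge2$, and let $I\ne0$ be an ideal of $A$. The group generated by
$B_{12}(I)$ and $B_{21}(I)$ contains all matrices of\/ $\SL_2(A)$ that are
congruent to the identity modulo $I^2$} (Vaserstein \cite{Vas}, Liehl
\cite{Liehl}).
\item[(C)] {\em If $R$ is a localization of an order in a number field and
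$R^*$ is infinite, then\/ $\E_2(R)$ has finite width} (Carter, Keller, and
Paige; see \cite[Theorem 1.2]{Morris}).
\end{itemize}

\section{Valuations and the Distant Graph}

Let $S$ be a domain with field of fractions $F$, and let
$v:F\to\RR\cup\{\infty\}$ be a valuation with $v(S^*)=v(F^*)$. We write
$\cO$ for its ring, $\kappa$ for its residue field, and $\bar S$ for the
image of $S\cap\cO$ in $\kappa$. Points of $\PP(S)$ are regarded as lines of
$F^2$.

A {\em lattice\/} is a free $\cO$-submodule $\Lambda\le F^2$ of rank two.
The {\em direction\/} $p_\Lambda$ of a line $p\le F^2$ is the image of
$p\cap\Lambda$ in $\bar\Lambda:=\Lambda\otimes\kappa$. Let $\Lambda^S$ be
the image of $\Lambda\cap S^2$ in $\bar\Lambda$. We call two lines of
$\bar\Lambda$ {\em distant\/} if they are spanned by the two vectors of an
$\bar S$-basis of $\Lambda^S$.

\begin{lem}\label{le:direction}
If $p\dis q$ in $\PP(S)$, then $p_\Lambda$ and $q_\Lambda$ are equal or
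distant.
\end{lem}
\begin{proof}
Let $(e,f)$ be a basis of $S^2$ with $e\in p$ and $f\in q$. After
multiplying by units of $S$ we have $p\cap\Lambda=\cO e$ and
$q\cap\Lambda=\cO f$. If the directions differ, then
$\Lambda=\cO e\oplus\cO f$. So
$\Lambda\cap S^2=(S\cap\cO)e\oplus(S\cap\cO)f$, and the residues of $e$ and
$f$ form a basis of $\Lambda^S$.
\end{proof}

We call $(S,v)$ a {\em test ring\/} for a ring $R$ if a homomorphism $R\to S$
is given such that $v(r)<0$ for some $r\in R$. The homomorphism is omitted
from the notation. Let $\bar R$ be the ring of those elements of $\bar S$
which are residues of quotients $a/b\in\cO$ with $a,b\in R$.

\begin{thm}\label{th:test}
Let $(S,v)$ be a test ring for $R$.
\begin{enumerate}\itemsep=0cm
\item[(a)] If two elements of $\bar R$ generate a non-principal ideal of
$\bar S$, then $\PP(R)$ has infinitely many connected components.
\item[(b)] If $\bar R$ contains a non-zero non-unit of $\bar S$, then
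$\delta(R)=\infty$.
\end{enumerate}
\end{thm}
\begin{proof}
Throughout, $\rho=r^n$ with $v(r)<0$ and $n$ sufficiently large.

(a) Let $x,y$ be the two elements, and put $z_j:=x/y+x^j$ for $j\ge1$. These
elements are distinct, since $x$ is a non-zero non-unit. Take
$\Lambda=\cO^2$, so that $\Lambda^S=\bar S^2$. The module
$\bar S+\bar Sz_j=y^{-1}(x,y)$ is not cyclic. Hence the line $\kappa(z_j,1)$
contains no unimodular vector of $\bar S^2$, and it is distant from no line.
By Lemma \ref{le:direction}, the points of $\PP(R)$ with direction
$\kappa(z_j,1)$ form a union of components. This union is not empty: $z_j$
is the residue of some $a/b$ with $a,b\in R$, and the first row of
(\ref{cohn}) has the required direction.

(b) Call $\Lambda$ a {\em defect\/} of a pair $(p,q)$ of points of $\PP(S)$
if $p_\Lambda$ and $q_\Lambda$ are neither equal nor distant. Consider a
path $p=p_0\dis\ldots\dis p_m=q$. By Lemma \ref{le:direction}, the first
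$p_i$ whose direction at a defect differs from $p_\Lambda$ also has a
direction other than $q_\Lambda$. Now three lines $Fe$, $Ff$, $F(e+f)$ have
three different directions only at the lattices homothetic to
$\cO e\oplus\cO f$. Therefore $(p,q)$ has at most $m-1$ pairwise
non-homothetic defects. So it suffices to find points $q\in C_\infty$ of
$\PP(R)$ for which $(\infty,q)$ has arbitrarily many of them.

The given non-unit is the residue of some $b/b'$ with $b,b'\in R$. Choose
$\beta\in S^*$ with $v(\beta)=v(b)=v(b')$. The residue $c$ of $b/\beta$ is
again a non-zero non-unit of $\bar S$.

Let $q=Re\in C_\infty$ be different from $\infty$ in $\PP(S)$, with
non-homothetic defects $\Lambda_1,\ldots,\Lambda_j$. We may start with
$q=R(0,1)$ and $j=0$. Complete $e$ to a basis $(e,f)$ of $R^2$ and put
\[
  f':=\rho e+f,\qquad q':=R(e+bf'),\qquad
  \Lambda:=\cO e\oplus\cO\beta f'.
\]
Then $q\dis Rf'\dis q'$, whence $q'\in C_\infty$. Over $F$, the line $q'$ is
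spanned by $e+b(1+b\rho)^{-1}f$ and tends to $q$ as $n$ grows. So
$q'\ne\infty$, and $q'$ has the same direction as $q$ at each $\Lambda_i$.
Thus the $\Lambda_i$ are defects of $(\infty,q')$.

The residues of $e$ and $\beta f'$ form a basis of $\Lambda^S$. In this
basis $q$ and $q'$ have the directions $\kappa(1,0)$ and $\kappa(1,c)$,
which are neither equal nor distant. The point $\infty$ is spanned by a
vector
\[
  \alpha e+\alpha'f=(\alpha-\alpha'\rho)e+(\alpha'/\beta)\beta f'
  \quad\mbox{with }\alpha'\ne0,
\]
so its direction is $\kappa(1,0)$. Hence $\Lambda$ is a defect of
$(\infty,q')$. It is not homothetic to any $\Lambda_i$, because
$q_\Lambda\ne q'_\Lambda$.
\end{proof}

\begin{rem}
For a discrete valuation, the obstruction in (a) is in essence due to
Abramenko \cite{Ab08}, \cite[Theorem 3.9]{Ab26}, who obtains it from the
Bruhat--Tits tree and the same matrices (\ref{cohn}). The count in (b) is
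related to the counting quasimorphisms on amalgams, cf.\ \cite{Fuj}.
\end{rem}

Rings with only one place at infinity need a separate argument.

\begin{lem}\label{le:discrete}
Let $R$ be a domain whose field of fractions $F$ has an absolute value such
that $R$ is unbounded and $|x|\ge1$ for all non-zero $x\in R$.
\begin{enumerate}\itemsep=0cm
\item[(a)] We have $\delta(R)=\infty$.
\item[(b)] If the absolute value is non-archimedean with valuation ring
$\cO$, and if $R+\cO\ne F$, then $\PP(R)$ has infinitely many components.
\end{enumerate}
\end{lem}
\begin{proof}
(a) Units have absolute value $1$. So $[Re,Re']:=|\det(e,e')|$ is well
defined on $\PP(R)$. For a point $q$ the expression
\[
  d_q(p,p'):=\frac{[p,p']}{[p,q]\,[p',q]}
\]
is a metric on $\PP(R)\setminus\{q\}$, namely the difference of affine
coordinates with $q$ at infinity. Distant points satisfy $d_q\le1$. Hence
every path from $p$ to $p'$ with fewer than $d_q(p,p')$ edges passes through
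$q$.

Fix $m$. We construct distinct points $q_0,\ldots,q_m$ in
$C_\infty\setminus\{\infty\}$ with $d_{q_i}(\infty,q_j)>m$ for $i<j$. Put
$q_0:=R(0,1)$. If $q_j=Re$ and $(e,f)$ is a basis, put $q_{j+1}:=R(re+f)$
with $|r|$ large. Then $q_{j+1}$ is close to $q_j$, so the inequalities for
$i<j$ persist, and $d_{q_j}(\infty,q_{j+1})=[\infty,q_{j+1}]/[\infty,q_j]$
is large. A path from $\infty$ to $q_m$ with at most $m$ edges would have
the $m$ inner vertices $q_0,\ldots,q_{m-1}$. This is impossible.

(b) Give $R(x,y)\ne\infty$ the coordinate $x/y$. The neighbours of $\infty$
have their coordinates in $R$, and the coordinates of any other two distant
points differ by an element of $\cO$. So each coset $z+\cO$ disjoint from
$R$ determines a union of components, which is non-empty by (\ref{cohn}).
Translation by $R$ yields infinitely many such cosets.
\end{proof}

\section{Disconnected Projective Lines}

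The idea of testing with a valuation of the ground field is taken from
\cite{IS,Ab26}, where it is applied to the torus. For curves the valuation
has to be chosen with some care.

\begin{thm}\label{th:generic}
Let $k$ be a field that is not locally finite, with algebraic closure
$\bar k$, and let $R$ be an affine $k$-algebra of positive dimension. Then
$\delta(R)=\infty$. Moreover, $\PP(R)$ has infinitely many components unless
the quotient of $R\otimes_k\bar k$ by each minimal prime is isomorphic to
$\bar k$ or to a ring $\bar k[t,1/h]$.
\end{thm}
\begin{proof}
(a) Let $S$ be such a quotient of positive dimension, and let
$x_1,\ldots,x_n$ generate $R$. By spreading out equations for the $x_i$ in
$S$, we find a finitely generated subring $A\subset\bar k$ such that
$S_A:=A[x_1,\ldots,x_n]\subset S$ is a free $A$-module, satisfies
$S_A\otimes_A\bar k=S$, and has geometrically integral fibres of dimension
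$\dim S$. These properties persist when $A$ is enlarged; further
requirements on $A$ will be made in (b) and (c).

After enlarging $A$ and inverting an element, $A$ is finite over an infinite
finitely generated subring $A_0\subset k$. Here we use that $k$ is not
locally finite. There is a maximal ideal $\fn$ of $A$ for which
$A_0\to\Phi:=A/\fn$ is onto. Indeed, by Chebotarev's theorem
\cite[Chapter 9]{Serre} the closed points that split completely in the
separable part of the extension are dense, and the purely inseparable part
does not change finite residue fields. Consequently the subring
$A_0[x_1,\ldots,x_n]$ of $R$ maps onto $S_\Phi:=S_A\otimes_A\Phi$.

As $\fn\ne0$, the local ring $A_\fn$ is dominated by a discrete valuation
ring. Extend the valuation to a real valuation $v$ of $\bar k$, with residue
field $\kappa_0$. It is non-trivial on $k$. For an $A$-basis $(e_i)$ of
$S_A$ put $v(\sum c_ie_i):=\min v(c_i)$. This is a valuation on $S$, since
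$S_\Phi\otimes_\Phi\kappa_0$ is a domain. So $(S,v)$ is a test ring for $R$
with
\[
  \bar S=S_\Phi\otimes_\Phi\kappa_0,\qquad S_\Phi\subset\bar R.
\]
The ring $S_\Phi$ contains a non-zero non-unit, which remains a non-unit in
$\bar S$. Theorem \ref{th:test} (b) gives $\delta(R)=\infty$.

Now suppose that $S\not\cong\bar k[t,1/h]$. By Theorem \ref{th:test} (a), it
suffices to find two elements of $S_\Phi$ that generate a non-principal
ideal of $\bar S$. There are two cases.

(b) Some closed point of $\Spec S$ has a tangent space of dimension $\ge2$.
We require that its coordinates lie in $A$. It then reduces to a
$\Phi$-rational maximal ideal $\fm$ of $S_\Phi$ with $\dim\fm/\fm^2\ge2$.
Two elements of $\fm$ that are independent modulo $\fm^2$ will do.

(c) Otherwise $\Spec S=X\setminus\{P_0,\ldots,P_m\}$ for a smooth projective
curve $X$ of positive genus. Let $J$ be its Jacobian and $\ell$ a prime
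other than the characteristic. We require that $\ell\in A^*$ and that this
description of $\Spec S$ extends over $A$, with $X$ smooth and the $P_i$
disjoint sections. We also require that a point of order $\ell$ of $J$ and
points $Q_i$ with $\ell Q_i=[P_i-P_0]$ are defined over $A$. Then $\ell$
divides the order of the finite group $J(\Phi)$, and the subgroup $D$
generated by the classes $[P_i-P_0]$ lies in $\ell J(\Phi)\ne J(\Phi)$. Thus
$\Pic\,S_\Phi=J(\Phi)/D$ is non-trivial, and it embeds in
$\Pic\,\bar S=J(\kappa_0)/D$. Every ideal of the Dedekind domain $S_\Phi$ is
generated by two elements. This completes the proof.
\end{proof}

Over $\ZZ$ and over locally finite fields, a divisor at infinity takes the
place of the valuation of $k$.

\begin{thm}\label{th:boundary}
Let $R$ be a domain of dimension $d$ that is finitely generated over $\ZZ$
or over a field. If $d\ge2$, then $\delta(R)=\infty$. If $d\ge3$, then
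$\PP(R)$ has infinitely many components.
\end{thm}
\begin{proof}
Let $X$ be the normalization of a projective closure of $\Spec R$ over the
base. Since $d\ge2$, the ring $R$ is not finite over the base. So one of its
generators has a pole along a prime divisor $D$ of $X$. Choose an open
affine subset $\Spec A\subset X$ that meets $D$, avoids the other polar
divisors of the generators, and on which $D$ is defined by a prime element
$\pi$. Then $R\subset S:=A[1/\pi]$, and both rings have the same field of
fractions. With the $\pi$-adic valuation, $S$ is a test ring, and
$\bar R=\bar S=A/\pi A$ is a noetherian domain of dimension $d-1$. It is not
a field. For $d\ge3$ it has a proper ideal of height two with two
generators, and such an ideal is not principal. Now apply Theorem
\ref{th:test}.
\end{proof}

\section{Finite Diameter}

The next proof follows the approach through primitive roots of Cooke and
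Weinberger \cite{CW} and Queen \cite{Queen}, with a power residue step as in
\cite{MRS}. We give it in full, since we have to admit singular curves and
arbitrary sets of places at infinity.

\begin{thm}\label{th:curves}
Let $R$ be a domain of transcendence degree one over $\FF_p$ which has a
unit $u$ of infinite order. Then $\PP(R)$ is connected and $\delta(R)\le4$.
If $R$ is affine over $\Fbar$, then $\delta(R)=3$.
\end{thm}
\begin{proof}
(a) Let $R(a,b)$ be a point with $ab\ne0$. Suppose that we find $b'\in b+aR$
with $a-\nu b'\in R^*$ for some $\nu\in R$. Then
$R(a,b')\dis R(\nu,1)\dis R(1,0)\dis R(0,1)$. As $B_{12}(R)$ fixes $R(0,1)$,
we get $\dist(R(a,b),R(0,1))\le3$. As $B_{21}(R)$ fixes $\infty$, we get
$\dist(R(a,b),\infty)\le4$ even if $a$ first has to be changed modulo $b$.

To find $b'$, we may assume that $R$ is finitely generated. Let $K$ be its
field of fractions, with constant field $\FF_q$. The normalization of $R$ is
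a ring $\cO_T$ of $T$-integers, and $|T|\ge2$ because of $u$. Let
$\fc\ne0$ be the conductor, let $d$ be the greatest common divisor of the
degrees of the places in $T$, and put $Q:=q^d$ and $M:=Q-1$.

Fix $P\in T$. By strong approximation, $\fc$ contains elements of any given
order at $P$. So, after changing $a$ modulo $b$, the order of $a$ at $P$ is
prime to $M$. Since $R/\fc$ is finite, we can then change $b$ modulo $a$ so
that $b$ is non-zero and prime to $\fm:=a\fc$.

Let $H/K$ be the ray class field of $\cO_T$ modulo $\fm$; the places of $T$
split completely in it, and its constant field is $\FF_Q$. The Artin symbol
$\sigma$ of $b\cO_T$ fixes $\FF_Q$, because the degree of $b\cO_T$ is
divisible by $d$. A prime $\fp\nmid\fm$ with Artin symbol $\sigma$ has a
generator $b'\equiv b\pmod\fm$. Then $b'\in b+aR$ and $R/b'R=\cO_T/\fp$.

Let $\alpha^M=a$. The field $L:=H(\alpha)$ is Galois over $K$, and it is
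totally ramified of degree $M$ over $H$ above $P$. So its constant field is
$\FF_Q$, and $\sigma$ extends to an automorphism $\tau$ of $L$ fixing
$\alpha$. By Chebotarev's theorem \cite[Proposition 6.4.8]{FJ} there is a
$\gamma>0$ with the following property: for all large multiples $n$ of $d$,
at least $\gamma q^n/n$ primes $\fp$ of degree $n$ have a Frobenius element
conjugate to $\tau$. Modulo each of them, $a$ is a non-zero $M$-th power.

Take $n=dn'$ with $n'>Q$ prime, and put $N:=(q^n-1)/M$. Modulo each prime
$\ell\mid N$ the order of $Q$ is $n'$. Hence $\ell>n'$, the numbers $M$ and
$N$ are coprime, and
\[
  \sum_{\ell\mid N}\frac1\ell\le\frac1{n'}\cdot\frac{\log Q^{n'}}{\log n'}
  =\frac{\log Q}{\log n'}.
\]
The $M$-th powers form the subgroup of order $N$ of $\FF_{q^n}^*$. It is
contained in the group generated by $u$ modulo $\fp$, unless $u$ is an
$\ell$-th power modulo $\fp$ for some $\ell\mid N$. The curve of $K$ has at
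most $[K:\FF_q(u)]\,q^n/\ell$ points over $\FF_{q^n}$ at which the value of
$u$ is a non-zero $\ell$-th power. So at most
\[
  [K:\FF_q(u)]\cdot\frac{q^n}n\cdot\frac{\log Q}{\log n'}
\]
primes of degree $n$ are excluded. For large $n'$ this is less than
$\gamma q^n/n$. For one of the remaining primes, $a$ is congruent to a power
of $u$ modulo $b'$, as required.

(b) Let $R$ be affine over $\Fbar$. In (a) we may then work with a model
over a field $\FF_q$ so large that all places in $T$ are rational. So $d=1$
and $\FF_q\subset R$. We leave $a$ unchanged and take $L:=H$. For a prime
$\fp$ found as before, $u$ and $\FF_q^*$ together generate $\FF_{q^n}^*$.
Hence $a$ is congruent to a unit modulo $b'$, and $\delta(R)\le3$.

For the lower bound choose $b\ne0$ with two distinct zeros $x_1,x_2$. The
quotients $w(x_1)/w(x_2)$ with $w\in R^*$ form a finitely generated group,
whereas $\Fbar^{\,*}$ is not finitely generated. So there is an $a$ prime to
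$b$ which is not congruent to a unit modulo $b$. Then
$\dist(R(a,b),\infty)>2$.
\end{proof}

\begin{thm}\label{th:diameter}
Let $R$ be a domain that is finitely generated over $\ZZ$ or over a field,
and suppose that $R$ is not a field. The following are equivalent:
\begin{enumerate}\itemsep=0cm
\item[(a)] The components of\/ $\PP(R)$ have finite diameter.
\item[(b)] The group\/ $\E_2(R)$ has finite width.
\item[(c)] The ring $R$ has dimension one, is finitely generated over $\ZZ$
or over a locally finite field, and has a unit of infinite order.
\end{enumerate}
\end{thm}
\begin{proof}
We know that (a) and (b) are equivalent. By Theorems \ref{th:generic} and
\ref{th:boundary} we may assume that $\dim R=1$ and that the base is $\ZZ$
or a locally finite field. If $R$ has no unit of infinite order, then by
Dirichlet's unit theorem it has just one place at infinity, archimedean
places included. By the product formula, Lemma \ref{le:discrete} applies to
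this place, and $\delta(R)=\infty$.

Let $R$ have a unit of infinite order. In positive characteristic use
Theorem \ref{th:curves}. In characteristic zero, the algebraic integers in
$R$ form an order $R_0$. As $R^*$ has finite index in the unit group of the
normalization, some $w\in R^*$ has positive order at all non-archimedean
places at infinity. Then $w\in R_0$ and $R=R_0[1/w]$, so (C) applies.
\end{proof}

\section{Connected Projective Lines in Dimension Two}

In this section $k=\Fbar$. We consider
\begin{equation}\label{product}
  A=k[s,1/g],\qquad B=k[t,1/h],\qquad R=A\otimes_kB,
\end{equation}
where $g$ is not constant and $h$ has at least two distinct roots. We may
assume that $0$ and $1$ are among them. The values $0,1,\infty$ of $t$ will
be called the {\em punctures}. A change of the coordinate $t$ permutes them
in any prescribed way and preserves our assumptions.

Let $\pi=s-s_0$ with $g(s_0)\ne0$, so that $R=B\oplus\pi R$. Put
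$\Delta:=\diag(\pi,1)$. Let $\Gamma_0$ be the group of all matrices in
$\E_2(R)$ whose upper right entry is divisible by $\pi$. Then
$\Delta^{-1}\Gamma_0\Delta\subset\SL_2(R)$. The essential step is that this
conjugation does not lead out of the elementary group.

\begin{lem}\label{le:conjugate}
We have $\Delta^{-1}\Gamma_0\Delta\subset\E_2(R)$.
\end{lem}
\begin{proof}
Let $\cG$ be the group of all $G\in\Gamma_0$ with
$\Delta^{-1}G\Delta\in\E_2(R)$. It contains the lower triangular matrices of
determinant $1$. We have to show that $\cG=\Gamma_0$.

(a) For a basis $(e,f)$ of $B^2$ let $U_e$ be the group of the
transformations $e\mapsto e$, $f\mapsto f+re$ of $R^2$ with $r\in\pi R$.
These groups are permuted under conjugation by $\SL_2(B)=\E_2(B)$, and
together with $\E_2(B)$ they generate $\E_2(R)$. So every $G\in\Gamma_0$ is
the product of its reduction modulo $\pi$, which is a lower triangular
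matrix in $\SL_2(B)$, and of elements of the groups $U_e$. It suffices to
prove $U_e\subset\cG$ for all $e$.

(b) A {\em frame\/} is a $k$-subspace $W=\langle e,f\rangle$ spanned by a
basis $(e,f)$ of $B^2$. Let $\Gamma(W)$ consist of those elements of
$\SL_2(R)$ whose matrix in this basis has entries in $A$ and is congruent to
the identity modulo $\pi$. For the line $\ell=ke$ of $W$ let
$\Gamma(W,\ell)$ be the subgroup of the transformations $e\mapsto e$,
$f\mapsto f+ae$ with $a\in\pi A$. We call $W$ {\em good\/} if
$\Gamma(W)\subset\cG$, and $\ell$ {\em good in $W$\/} if
$\Gamma(W,\ell)\subset\cG$.

A frame with three good lines is good. Indeed, we may take these lines to be
$ke$, $kf$, and $k(e+f)$. By (V), applied to the rings $\FF_q[s,1/g]$, the
groups of the first two lines generate a group containing all elements of
$\Gamma(W)$ that are trivial modulo $\pi^2$. Modulo these elements,
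$\Gamma(W)$ is the additive group of matrices of trace zero over $k$. The
three lines contribute the multiples of $\SMat{0&0\\1&0}$,
$\SMat{0&1\\0&0}$, and $\SMat{1&1\\-1&-1}$, which span that group.

As $B$ is spanned over $k$ by its units $u$, the group $U_e$ is generated by
the groups $\Gamma(\langle ue,f\rangle,kue)$. So it suffices to show that
all frames are good.

(c) Write $(1,0)=\alpha e+\beta f$ with $\alpha,\beta\in B$. Then
$t\mapsto k(\alpha(t)e+\beta(t)f)$ extends to a morphism $\phi_W$ from
$\PP(k)$ to the set of lines of $W$. In coordinates it is the rational
function $\psi=\alpha/\beta$, where the value $\infty$ corresponds to $ke$.
We use induction on its degree $n$.

If $n=0$, then $W$ has a basis forming the rows of a lower triangular matrix
$X\in\GL_2(B)$. The elements of $\Gamma(W)$ are the matrices $X^{-1}GX$ with
$G\in\SL_2(A)$ trivial modulo $\pi$. Both $G$ and $\Delta^{-1}G\Delta$ lie
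in $\SL_2(A)=\E_2(A)$. Both $X$ and $\Delta^{-1}X\Delta$ are triangular
matrices in $\GL_2(R)$, so they normalize $\E_2(R)$. Hence $W$ is good.

Let $n\ge1$. For a puncture $c$, the line $\phi_W(c)$ is good in $W$. To see
this, choose $e$ on that line. Then $\psi$ has a pole at $c$, whose polar
part $\lambda$ belongs to $B$. The frame $W':=\langle e,f+\lambda e\rangle$
has the function $\psi-\lambda$ of degree $<n$, and
$\Gamma(W',ke)=\Gamma(W,ke)$. Consequently $W$ is good if it is
{\em three-valued}, i.e., if $\phi_W$ takes three distinct values at the
punctures.

(d) Let $\ell=ke$ be different from the values of $\phi_W$ at the punctures,
and choose $f\in\phi_W(\infty)$. So $\psi$ is finite at $0$ and $1$, and
$\psi(\infty)=0$. For $c\in\{0,1\}$ consider the frame $W_c$ and its
function $\psi_c$:
\[
  W_c:=\langle(t-c)e,\;f+\psi(c)e\rangle,\qquad
  \psi_c=\frac{\psi-\psi(c)}{t-c}.
\]
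As $\psi_c$ and $\psi$ have the same poles, $W_c$ has degree $n$. The group
$\Gamma(W_c)$ contains the transformations $e\mapsto e$,
$f\mapsto f+a(t-c)e$ with $a\in\pi A$. From $1=t-(t-1)$ we obtain:
\begin{equation}\label{move}
  \mbox{if $W_0$ and $W_1$ are good, then $\ell$ is good in $W$.}
\end{equation}

(e) Suppose that $W$ is two-valued, say
$\phi_W(\infty)=\phi_W(0)\ne\phi_W(1)$. We call $W$ {\em simple\/} if
$\phi_W$ is unramified at the puncture with the exceptional value, here $1$.
In (d) we can scale $e$ so that $\psi(1)=1$. The various choices of $\ell$
replace $\psi$ by $\mu\psi/(1+(\mu-1)\psi)$ with $\mu\in k^*$. This
multiplies $\psi'(0)$ by $\mu$ and $\psi'(1)$ by $\mu^{-1}$. So for
infinitely many $\ell$ we have $\psi'(0)\ne1$ and $\psi'(1)\ne1$. For these
$\ell$ we compute
\[
\begin{array}{c|ccc|l}
        &\infty&0&1&\\ \hline
  \psi_0&0&\psi'(0)&1&\psi_0'(1)=\psi'(1)-1\ne0\\
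  \psi_1&0&1&\psi'(1)&\psi_1'(0)=1-\psi'(0)\ne0
\end{array}
\]
Thus each of $W_0$ and $W_1$ is three-valued or simple.

If $W$ itself is simple, then $W_1$ is three-valued. The frame $W_0$ is
three-valued too, unless $\psi$ has a multiple zero at $0$. In that case
$W_0$ is simple with exceptional puncture $1$, and its ramification index at
$0$ is smaller than that of $W$. By (\ref{move}) and induction on this
index, all simple frames of degree $n$ are good. Then, by (\ref{move})
again, all two-valued frames of degree $n$ are good.

(f) Finally, let $\phi_W$ take just one value at the punctures. For every
$\ell$ as in (d), $\psi$ vanishes at $0$, $1$, and $\infty$, and
$\psi_c=\psi/(t-c)$. Either $W_c$ takes at least two values, or it is
one-valued and the sum of its ramification indices at $0$ and $1$ is smaller
than that of $W$. By (\ref{move}) and induction on this sum, $W$ is good.
\end{proof}

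The following is the familiar normal form argument for an amalgam, cf.\
\cite{BM,Ab08}.

\begin{lem}\label{le:descent}
We have $\E_2(R[1/\pi])\cap\SL_2(R)=\E_2(R)$.
\end{lem}
\begin{proof}
Put $Y:=\Delta\SMat{0&1\\-1&0}=\SMat{0&\pi\\-1&0}$, so that $Y^2=-\pi I$.
Since $B_{12}(r/\pi^j)=\Delta^{-j}B_{12}(r)\Delta^j$, each
$G\in\E_2(R[1/\pi])$ has the form
\[
  G=\pi^jZ,\qquad Z=G_0YG_1Y\cdots YG_m,\qquad j\in\ZZ,\ G_i\in\E_2(R).
\]
Let $m$ be minimal. By Lemma \ref{le:conjugate},
$Y\Gamma_0Y\subset\pi\E_2(R)$. So none of $G_1,\ldots,G_{m-1}$ lies in
$\Gamma_0$. Modulo $\pi$ we have $Y\equiv\SMat{0&0\\-1&0}$, and $YG_iY$ is
congruent to $-Y$ times the upper right entry of $G_i$. As $R/\pi R$ is a
domain, it follows that $Z\not\equiv0\pmod\pi$. Determinants give $2j+m=0$.
If $G$ has its entries in $R$, then $Z=\pi^{m/2}G$ forces $m=0$.
\end{proof}

\begin{thm}\label{th:surface}
Let $R_1$ and $R_2$ be one-dimensional affine domains over $k=\Fbar$, not
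both isomorphic to $k[t,t^{-1}]$. The projective line over
$R_1\otimes_kR_2$ is connected if, and only if, each $R_i$ is isomorphic to
a ring $k[t,1/h_i]$ with $h_i$ non-constant.
\end{thm}
\begin{proof}
If the condition holds, then $R:=R_1\otimes_kR_2$ has the form
(\ref{product}). Any $G\in\SL_2(R)$ is a product of elementary matrices over
the Euclidean ring $k(s)[t,1/h]$. Hence
$G\in\E_2(R[1/(\pi_1\cdots\pi_m)])$ for distinct monic linear polynomials
$\pi_i\in k[s]$ that do not divide $g$. All the rings
$R[1/(\pi_1\cdots\pi_i)]$ have the form (\ref{product}). So Lemma
\ref{le:descent} removes the $\pi_i$ one after the other, and
$G\in\E_2(R)$.

Conversely, let $\PP(R)$ be connected. Take a valuation at infinity of the
field of fractions $K_1$ of $R_1$, and extend it to $S:=K_1\otimes_kR_2$ by
the minimum over the coefficients with respect to a $k$-basis of $R_2$. This
is a test ring with $\bar R=\bar S=R_2$. By Theorem \ref{th:test} (a), $R_2$
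is a principal ideal domain. So its curve is smooth. It is also rational,
because the points of a non-zero Jacobian over $k$ do not form a finitely
generated group. Thus $R_2\cong k[t,1/h_2]$, and likewise for $R_1$. Neither
$h_i$ is constant, since a polynomial ring over a domain other than a field
is never a $\GE_2$-ring \cite{Chu}.
\end{proof}

We can now collect the results for algebraically closed fields.

\begin{thm}\label{th:main}
Let $R$ be an affine domain of dimension $d\ge1$ over an algebraically
closed field $k$.
\begin{enumerate}\itemsep=0cm
\item[(a)] If $k$ is not locally finite, then $\delta(R)=\infty$, and
$\PP(R)$ is connected if, and only if, $R\cong k[t,1/h]$.
\item[(b)] If $k=\Fbar$, $d=1$, and $R^*\ne k^*$, then $\PP(R)$ is connected
with diameter $3$.
\item[(c)] If $k=\Fbar$, $d=1$, and $R^*=k^*$, then $\delta(R)=\infty$, and
$\PP(R)$ is connected if, and only if, $R\cong k[t]$.
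\item[(d)] If $k=\Fbar$ and $d\ge2$, then $\delta(R)=\infty$. For $d\ge3$
the line $\PP(R)$ is disconnected. For $d=2$ both connected and disconnected
lines occur.
\end{enumerate}
In particular, $k$ admits an affine $\GE_2$-domain of dimension at least two
if, and only if, $k$ is locally finite.
\end{thm}
\begin{proof}
The rings $k[t,1/h]$ are Euclidean, hence $\GE_2$-rings. So (a) follows from
Theorem \ref{th:generic}, (b) from Theorem \ref{th:curves}, and (d) from
Theorems \ref{th:boundary} and \ref{th:surface}. In (c) there is just one
place at infinity, and Lemma \ref{le:discrete} applies. If $\PP(R)$ is
connected, then $R+\cO=F$. So some $t\in R$ has a simple pole at infinity,
and no other pole. Then $F=k(t)$ and $R=k[t]$.
\end{proof}

\begin{rem}
Theorem \ref{th:diameter} leaves no case open, but the classification of
connected lines is not complete. We do not classify all surfaces over
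locally finite fields; in particular, the proof of Lemma \ref{le:conjugate}
needs three punctures and does not apply to $\Fbar[s^{\pm1},t^{\pm1}]$. For
reducible curves, and for curves of genus zero over fields that are not
algebraically closed, Theorem \ref{th:generic} gives only a necessary
condition.
\end{rem}

\section{Examples}

\begin{exas}
\begin{enumerate}
\item[(a)]
The coordinate ring of a smooth, geometrically irreducible affine curve of
positive genus over a number field is never a $\GE_2$-ring, however many
points are removed. This includes all such rings that are principal ideal
domains. For these it confirms the conjecture studied in \cite{CZZ}, that
non-Euclidean principal ideal domains are not generalized Euclidean. Over
$\Fbar$, by contrast, removing two points from any irreducible projective
curve gives a connected projective line of diameter $3$.

\item[(b)]
The projective line over the Euclidean ring $k[t,t^{-1}]$ has finite
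diameter exactly if $k$ is locally finite. So $\SL_2(\QQ[t,t^{-1}])$ and
$\SL_2(\overline\QQ[t,t^{-1}])$ have infinite width, and by Theorem
\ref{th:boundary} so has $\E_2(\ZZ[t,t^{-1}])$. Van der Kallen's proof
\cite{vdK} that $\SL_3(\CC[t])$ has infinite width uses the infinite
transcendence degree of $\CC$. Our argument needs no transcendence, but it
is confined to $2\times2$-matrices.

\item[(c)]
For an algebraically closed field $k$, the ring
$R=k[s^{\pm1},t^{\pm1},(t-1)^{-1}]$ is a $\GE_2$-ring exactly if $k=\Fbar$.
Abramenko \cite{Ab26} asks for which principal ideal domains $R_0$ the ring
$R_0[s,s^{-1}]$ is a $\GE_2$-ring. Theorem \ref{th:surface} answers this for
all one-dimensional affine $R_0$ over $\Fbar$ other than $\Fbar[t,t^{-1}]$.

\item[(d)]
Let $\pi$ be a prime element of a noetherian $\GE_2$-domain $R$ such that
$R/\pi R$ is Euclidean. By \cite[Theorem 3.6]{Ab26}, $\SL_2(R[1/\pi])$ is
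generated by $\SL_2(R)$ and its conjugate under $\diag(\pi^{-1},1)$. So
$R[1/\pi]$ is a $\GE_2$-ring. Starting from (c), we can therefore remove any
further lines from the plane over $\Fbar$. For instance, the coordinate ring
\[
  \Fbar\bigl[s,t,1/\bigl(st(s-1)(t-1)(s-t)\bigr)\bigr]
\]
of the moduli space $M_{0,5}$ has a connected projective line of infinite
diameter.

\item[(e)]
Let $R$ be the coordinate ring of an irreducible complex affine variety that
is neither a point nor an open subset of the line. Then the chain geometry
$\Sigma(\CC,R)$ has infinitely many components. By \cite[Theorem 4.1]{BH} it
has automorphisms that are not induced by semilinear bijections.
\end{enumerate}
\end{exas}

\end{document}
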